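# A short proof of the Jury–Martin–Shamovich theorem on rational functions in the full Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury, Martin and Shamovich gave seven equivalent conditions for a noncommutative rational function to belong to the full Fock space. We give a self-contained proof that uses only linear algebra and elementary facts about series. The hardest implication becomes a dilation argument based on one inequality: the Fock norm of a rational function with minimal realization of size $N$ is at most its supremum over $N\times N$ strict row contractions. This also gives an eighth equivalent condition, boundedness at the single matrix size $N$. We show that this size is optimal.

## 1. The theorem

Fix $d\ge1$. For a tuple $X=(X_1,\dots,X_d)$ of $n\times n$ matrices and a word $w=j_1\cdots j_k$, write $X^w=X_{j_1}\cdots X_{j_k}$ and $|w|=k$, with $X^\emptyset=I$. The *row norm* and *joint spectral radius* are

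$$
\|X\|=\Big\|\sum_j X_jX_j^*\Big\|^{1/2},\qquad
\operatorname{spr}(X)=\lim_{k\to\infty}\Big\|\sum_{|w|=k}X^w(X^w)^*\Big\|^{1/2k}.
$$

Let $\mathbb B_n$ be the set of $n\times n$ tuples with $\|X\|<1$. Put $\mathbb B=\bigsqcup_n\mathbb B_n$ and $\overline{\mathbb B}=\bigsqcup_n\overline{\mathbb B_n}$. A bar on a vector or matrix denotes entrywise conjugation.

The *Fock space* $\mathbb H^2_d$ consists of the series $f=\sum_w\hat f_wz^w$ in noncommuting variables with $\|f\|_2^2=\sum_w|\hat f_w|^2<\infty$. Let $L_j$ be left multiplication by $z_j$. The algebras $\mathcal A_d$ and $\mathbb H^\infty_d$ are the norm closure and the weak operator closure of the polynomials in $L_1,\dots,L_d$. As usual, an operator $T$ in these algebras is identified with the series $T1$, so $\mathcal A_d\subset\mathbb H^\infty_d\subset\mathbb H^2_d$. For $Z\in\mathbb B_n$ and $y,v\in\mathbb C^n$, the *Szegő kernel vector*

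$$
K\{Z,y,v\}=\sum_w\overline{y^*Z^wv}\;z^w
$$

is the element of $\mathbb H^2_d$ that represents the functional $f\mapsto y^*f(Z)v$.

A *rational expression* is built from scalars and $z_1,\dots,z_d$ by sums, products and inverses. A *noncommutative (NC) rational function* $r$ is a class of somewhere-defined expressions, two being equivalent if they agree wherever both are defined. Its domain $\operatorname{Dom}r$ is the set of matrix tuples at which some expression in the class is defined.

Suppose $0\in\operatorname{Dom}r$. A *realization* of $r$ of size $N$ is a tuple $A$ of $N\times N$ matrices together with vectors $b,c\in\mathbb C^N$ such that

$$
r(X)=(b^*\otimes I)\,\Lambda_A(X)^{-1}(c\otimes I),\qquad \Lambda_A(X)=I-\sum_jA_j\otimes X_j, \tag{1}
$$

whenever both sides are defined. It is *minimal* if $N$ is as small as possible. We identify $r$ with its Taylor series at $0$, whose coefficients are $\hat r_w=b^*A^wc$. We ignore the trivial case $r=0$, and we set

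$$
M(r)=\sup\{\|r(Z)\|:\ Z\in\mathbb B_N\cap\operatorname{Dom}r\},
$$

where $N$ is the minimal size.

**Theorem.** *Let $r$ be an NC rational function with minimal realization $(A,b,c)$ of size $N$. The following are equivalent.*

- (i) $r\in\mathbb H^2_d$.
- (ii) $r=K\{Z,y,v\}$ *for some* $Z\in\mathbb B_N$ *and* $y,v\in\mathbb C^N$.
- (iii) $\operatorname{spr}(A)<1$.
- (iv) $R\,\mathbb B\subset\operatorname{Dom}r$ *for some* $R>1$.
- (v) $\overline{\mathbb B}\subset\operatorname{Dom}r$.
- (vi) $r\in\mathcal A_d$.
- (vii) $r\in\mathbb H^\infty_d$.
- (viii) $M(r)<\infty$.

*When these conditions hold, $\|r\|_2\le M(r)$, and a single rational expression for $r$ is defined on all of $R\,\mathbb B$ for some $R>1$.*

## 2. Previous work and what is new

The equivalence of (i)–(vii) is the main theorem, Theorem A, of Jury, Martin and Shamovich [3]. Their proof is the only proof of the whole equivalence that I know. It relies on four outside results.

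1. **The domain theorem.** The set $\operatorname{Dom}r$ is exactly the invertibility set of the minimal pencil $\Lambda_A$. This is due to Volčič [10], who corrected and completed work of Kaliuzhnyi-Verbovetskyi and Vinnikov [4].
2. **A Perron–Frobenius-type normal form.** An irreducible tuple is similar to a multiple of a row coisometry [9, Lemma 3.2].
3. **Popescu's multivariable Rota–Strang theorem** [6, Theorem 3.8], which gives similarity to a strict row contraction.
4. **Popescu's Cauchy–Hadamard theorem** for free power series [5, Theorem 1.1].

The hardest implication is (v)⇒(iii). In [3] the tuple $A$ is triangularized, its irreducible blocks are put in normal form, and a singular point of $\Lambda_A$ is built from a block of largest spectral radius. The domain theorem then shows that no expression for $r$ is defined at that point.

Shalit and Shamovich [8, Theorem 3.4] later extended (iii)⇔(iv) to the unit ball of any operator space structure on $\mathbb C^d$. Scherer, Shalit and Shamovich [7] treated pencils with operator coefficients. These results are more general, but they use a spectral radius developed through Haagerup tensor products and Paulsen's similarity theorem.

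**What is new.** The proof below uses none of these results. Its main new point is that (v)⇒(iii) can be deduced from the easy implication (i)⇒(iii). The inequality $\|r\|_2\le M(r)$ bounds the Fock norms of the dilates $r(tz)$ uniformly, so they stay in $\mathbb H^2_d$ as $t$ increases to $1$. No singular point has to be found, and condition (v) is used only to say that a continuous function on a compact set is bounded.

| Ingredient in [3] | Here |
|---|---|
| Triangularization, normal form, construction of a singular point | Not needed |
| Domain theorem: singular points of the pencil lie outside $\operatorname{Dom}r$ | Not needed |
| Domain theorem: the other inclusion | Gaussian elimination without pivoting |
| Rota–Strang theorem | One matrix identity, which also gives $\|r\|_2\le M(r)$ |
| Free Cauchy–Hadamard theorem | Comparison with a geometric series |

To my knowledge, condition (viii), the inequality, and the optimality of the size $N$ (Section 5) are also new.

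**Borrowed ideas.** Steps 1 and 2 streamline arguments from [3]. The spanning argument of Step 1 also appears in the theory of weighted automata [2, Section 3]. Step 3 is the classical Stein-equation renorming that underlies Rota-type theorems; see [1] for such equations in the Fock space setting. Here the equation is chosen so that it also controls the two vectors in (ii). Schur complements, used in Step 4, are standard in realization theory.

## 3. Elementary preliminaries

**Minimality.** At each matrix size, the entries of a rational expression, and those of the right side of (1), are ordinary rational functions of the entries of $X$. Two such formulas that agree near $0$ therefore agree wherever both are defined. In particular, any triple with the coefficients $\hat r_w$ is a realization of $r$.

It follows that a minimal realization satisfies

$$
\operatorname{span}_w\{A^wc\}=\mathbb C^N=\operatorname{span}_w\{(A^w)^*b\}. \tag{2}
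$$

Indeed, the first span is invariant under each $A_j$, and the second under each $A_j^*$. So compressing the triple to either span leaves all the numbers $b^*A^wc$ unchanged.

**Convergence.** For an $n\times n$ tuple $X$, put

$$
s_k(X)=\Big(\sum_{|w|=k}\|X^w\|_F^2\Big)^{1/2},
$$

where $\|\cdot\|_F$ is the Frobenius norm. Then $s_{k+l}\le s_ks_l$. The number $s_k(X)^2$ is the trace of the positive matrix $\sum_{|w|=k}X^w(X^w)^*$, so it lies between the norm of this matrix and $n$ times that norm. By induction on $k$, the same matrix is at most $\|X\|^{2k}I$. Fekete's lemma now gives

$$
\operatorname{spr}(X)=\lim_k s_k(X)^{1/k}=\inf_{k\ge1}s_k(X)^{1/k}\le\|X\|. \tag{3}
$$

For two tuples $T$ and $X$, Cauchy–Schwarz gives $\sum_{|w|=k}\|T^w\otimes X^w\|\le s_k(T)s_k(X)$. Summing the Neumann series, we obtain

$$
\operatorname{spr}(T)\operatorname{spr}(X)<1\quad\Longrightarrow\quad \Lambda_T(X)^{-1}\text{ exists and equals }\sum_wT^w\otimes X^w, \tag{4}
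$$

and the series converges absolutely.

## 4. Proof of the theorem

### Step 1. (i)⇒(iii)

By (2), each standard basis vector is a finite linear combination of vectors $A^\beta c$, and also of vectors $(A^\alpha)^*b$. Hence each entry of $A^w$ is a finite linear combination, with coefficients independent of $w$, of the numbers

$$
b^*A^\alpha A^wA^\beta c=\hat r_{\alpha w\beta}.
$$

For fixed $\alpha$ and $\beta$, these numbers are square-summable in $w$ by (i). Thus $\sum_ks_k(A)^2<\infty$. In particular $s_k(A)<1$ for some $k\geq 1$, and (3) gives $\operatorname{spr}(A)<1$.

### Step 2. (iii)⇒(vi)⇒(vii)⇒(i)

Let $p_k=\sum_{|w|=k}\hat r_wz^w$. The operators $L^w$ with $|w|=k$ are isometries with orthogonal ranges, so

$$
\|p_k(L)\|=\|p_k\|_2\le\|b\|\,\|c\|\,s_k(A).
$$

By (iii) and (3), the right side decays geometrically. Hence $\sum_kp_k(L)$ converges in norm to an operator $T\in\mathcal A_d$ with $T1=r$. This is (vi). The other two implications are the inclusions $\mathcal A_d\subset\mathbb H^\infty_d\subset\mathbb H^2_d$.

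### Step 3. (iii)⇒(ii)⇒(i)

Assume (iii) and let $\varepsilon>0$. By (3), the series

$$
P=\sum_wA^w(cc^*+\varepsilon I)(A^w)^*
$$

converges. Its sum satisfies $P\ge\varepsilon I$ and

$$
P=cc^*+\varepsilon I+\sum_jA_jPA_j^*. \tag{5}
$$

Put

$$
W_j=P^{-1/2}A_jP^{1/2},\qquad x=P^{1/2}b,\qquad u=P^{-1/2}c.
$$

Then $x^*W^wu=\hat r_w$ for every word $w$. Multiplying (5) by $P^{-1/2}$ on both sides gives

$$
I=uu^*+\varepsilon P^{-1}+\sum_jW_jW_j^*.
$$

From this identity and the definition of $P$ we read off

$$
\|W\|<1,\qquad \|u\|\le1,\qquad \|x\|^2=b^*Pb=\|r\|_2^2+C\varepsilon, \tag{6}
$$

where $C=\sum_w\|(A^w)^*b\|^2$ is finite and independent of $\varepsilon$.

Conjugation preserves the row norm, so $\overline W\in\mathbb B_N$. Comparing coefficients gives $r=K\{\overline W,\bar x,\bar u\}$, which is (ii). Finally, (ii) implies (i) because kernel vectors are square-summable by (3).

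### Step 4. (iii)⇒(iv)⇒(v)⇒(viii)

Take $W,x,u$ from Step 3, and choose $R>1$ with $R\|W\|<1$. For $1\le m\le N$, let $D_m$ be the upper left $m\times m$ corner of the matrix of polynomials $I-\sum_jW_jz_j$. This is the pencil of a compression of $W$, and the compression has row norm at most $\|W\|$. By (3) and (4), $D_m(X)$ is invertible for every $X\in R\,\mathbb B$.

We show by induction that the entries of $D_m^{-1}$ are given by rational expressions defined on all of $R\,\mathbb B$. This is clear for $m=1$. For the inductive step, write

$$
D_{m+1}=\begin{pmatrix}D_m&p\\ q&a\end{pmatrix},\qquad \sigma=a-qD_m^{-1}p.
$$

The expression $\sigma$ is defined on $R\,\mathbb B$. Its values there are invertible, since $\det D_{m+1}(X)=\det D_m(X)\det\sigma(X)$. The formula

$$
D_{m+1}^{-1}=\begin{pmatrix}D_m^{-1}+D_m^{-1}p\,\sigma^{-1}qD_m^{-1}&-D_m^{-1}p\,\sigma^{-1}\\ -\sigma^{-1}qD_m^{-1}&\sigma^{-1}\end{pmatrix}
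$$

completes the induction.

Since $(W,x,u)$ realizes $r$, we have found one expression for $r$, namely $x^*D_N^{-1}u$, that is defined on all of $R\,\mathbb B$. This proves (iv), and (iv) plainly implies (v).

Each rational expression is defined on an open set and is continuous there. So under (v), $r$ is continuous on the compact set $\overline{\mathbb B_N}$, and (viii) follows.

### Step 5. (iii) implies $\|r\|_2\le M(r)$

Take $W,x,u$ from Step 3. By Step 4, $\overline W\in\mathbb B_N\cap\operatorname{Dom}r$. By (1) and (4), $r(\overline W)=\sum_w\hat r_w\overline W^{\,w}$. Using (6), we get

$$
\|r\|_2^2=\sum_w\hat r_w\,\overline{x^*W^wu}=\bar x^{\,*}\,r(\overline W)\,\bar u\le M(r)\,\big(\|r\|_2^2+C\varepsilon\big)^{1/2}.
$$

Now let $\varepsilon\to0$.

### Step 6. (viii)⇒(iii)

For $t>0$, the rational function $r_t(z)=r(tz)$ has minimal realization $(tA,b,c)$. For $t\le1$ it satisfies $M(r_t)\le M(r)$.

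Assume (viii), and suppose that $\rho=\operatorname{spr}(A)\ge1$. For $0<t<1/\rho$, the function $r_t$ satisfies (iii), so Step 5 gives

$$
\sum_wt^{2|w|}|\hat r_w|^2=\|r_t\|_2^2\le M(r)^2<\infty.
$$

Letting $t\uparrow1/\rho$ shows that $r_{1/\rho}\in\mathbb H^2_d$. Step 1, applied to $r_{1/\rho}$, then gives $1=\operatorname{spr}(A/\rho)<1$. This contradiction proves (iii).

Steps 1–3 show that (i), (ii), (iii), (vi) and (vii) are equivalent. Steps 4 and 6 show that (iii), (iv), (v) and (viii) are equivalent. The two final assertions were proved in Steps 5 and 4. ∎

**Remark.** The algebra $\mathbb H^\infty_d$ is often described as the algebra of uniformly bounded NC functions on $\mathbb B$. The proof covers this reading of (vii) directly. For $\|X\|\le1$, the row $(X^w)_{|w|=k}$ is a contraction, so $\|p_k(X)\|\le\|p_k\|_2$. Under (iii) we therefore have $\|r(X)\|\le\sum_k\|p_k\|_2<\infty$ on all of $\overline{\mathbb B}$. Conversely, boundedness on $\mathbb B$ implies (viii).

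## 5. The size $N$ in (viii) is optimal

This section is not needed for the proof of the theorem.

**Proposition.** *For every $d\ge2$ and $N\ge2$, there is an NC rational function $r\notin\mathbb H^2_d$, with minimal realization of size $N$, that is bounded on $\mathbb B_n\cap\operatorname{Dom}r$ for every $n<N$.*

*Proof.* Let $U$ be an $N\times N$ diagonal unitary with distinct eigenvalues, and let $V$ be the cyclic shift. Together they generate the algebra of all $N\times N$ matrices. Put

$$
A=2^{-1/2}(U,V,0,\dots,0),\qquad b=c=e_1.
$$

The elimination in Step 4, carried out near $0$, shows that (1) defines an NC rational function $r$ with $0\in\operatorname{Dom}r$.

The triple satisfies (2), so the matrix $(\hat r_{\alpha\beta})_{\alpha,\beta}=(b^*A^\alpha A^\beta c)_{\alpha,\beta}$ has rank $N$. Any realization of size $N'$ factors this matrix through $\mathbb C^{N'}$, so ours is minimal. Since $\sum_jA_jA_j^*=I$, we have $\operatorname{spr}(A)=1$, and hence $r\notin\mathbb H^2_d$.

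Suppose that $\Lambda_A(X)$ is singular for some $X\in\overline{\mathbb B_n}$. Regard a null vector as a nonzero $N\times n$ matrix $H$, so that $H=\sum_jA_jHX_j^{T}$. Then $G=H^*/\|H\|$ has norm $1$ and satisfies $G=\sum_j\overline{X_j}\,GA_j^*$. For $\xi$ in the nonzero subspace $E=\ker(I-G^*G)$,

$$
\|\xi\|^2=\|G\xi\|^2\le\sum_j\|GA_j^*\xi\|^2\le\sum_j\|A_j^*\xi\|^2=\|\xi\|^2.
$$

Equality holds throughout, so $A_j^*\xi\in E$ for every $j$. The $A_j^*$ generate all $N\times N$ matrices, so $E=\mathbb C^N$. Thus $G:\mathbb C^N\to\mathbb C^n$ is an isometry, and $n\ge N$.

For $n<N$, the right side of (1) is therefore continuous on the compact set $\overline{\mathbb B_n}$, and so it is bounded there. ∎
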